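\documentclass{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Dl}{\Delta_L}
\newcommand{\Dr}{\Delta_R}
\newcommand{\dr}{\delta_R}
\newcommand{\veps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Concentration under Limited Independence via a Single Good Sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Saks, Srinivasan, and Valieva proved a tail bound for read-$\Delta$ families of functions of $r$-wise independent variables by sampling a set of outputs and showing that bad samples are exponentially rare. We give a shorter proof of their theorem, with the same hypotheses and a smaller constant. Conditioning on the tail event assigns a fixed weight to each output, after which it suffices to find one good sample of large weight. We find it by sorting the outputs by degree, drawing one from each stratum, and deleting a few. The only tools are the inequalities of H\"older, Jensen, and Chebyshev.

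The argument also improves their exponent $\Omega(r^{1/3})$ for families of bounded average degree to $\Omega(r)$. We add short proofs of their bounds for linear hashing and for Markov chains.
\end{abstract}

\tableofcontents

\section{Introduction}
Chernoff--Hoeffding bounds survive several kinds of weak dependence. Examples include limited independence~\cite{SSS95}, dependency graphs of small fractional chromatic number~\cite{Jan04}, a combination of these two~\cite{GY08}, and read-$\Delta$ families~\cite{GLSS15}. A useful way to prove such bounds is to examine a small random subfamily of the summands, as in~\cite{SSS95,IK10}.

Saks, Srinivasan, and Valieva~\cite{SSV26} develop this approach in three settings. Our target is their Theorem~3.5, the general bound for read-$\Delta$ families under limited independence. Its proof is the subject of Section~\ref{sec:read}, which depends only on Section~\ref{sec:holder}. Sections~\ref{sec:hash} and~\ref{sec:walk} treat the principal theorems of their other two settings. There we keep the strategy of~\cite{SSV26} and shorten its steps.

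\subsection{Read-$\Delta$ families}
Let the outputs $Y_1,\ldots,Y_n\in[0,1]$ have mean $p$ and be functions of inputs $X_1,\ldots,X_m$, with no input read by more than $\Dl$ outputs. For $p<\alpha<1$ write
\[
D(\alpha\|p):=\alpha\ln\frac\alpha p+(1-\alpha)\ln\frac{1-\alpha}{1-p}.
\]
For Boolean outputs of independent inputs, Gavinsky et al.~\cite{GLSS15} showed that $\Pr[\sum_iY_i\ge\alpha n]\le\exp(-\frac n{\Dl}D(\alpha\|p))$. Such bounds also follow from Finner's generalization of H\"older's inequality~\cite{Fin92}; see~\cite{PRW15,DLLSV25}.

Now suppose that the inputs are only $r$-wise independent. The theorem of~\cite{SSV26}, restated as Theorem~\ref{thm:main} below, gives
\[
\Pr\Big[\sum_iY_i\ge\alpha n\Big]\le3\exp\Big(-\frac k{d_0}D(\alpha\|p)\Big)
\]
under two conditions on $k$ and $d_0$. Its proof averages an exponential moment over a uniform $k$-subset of the outputs. A subset is bad if it reads more than $r$ inputs, or reads some input more than $d_0$ times. Bad subsets can contribute exponentially more than good ones, so their probability must be exponentially small. This is shown with a union bound, Azuma's inequality for a Doob martingale, and an extension of Janson's inequality~\cite{Jan04} to negatively associated variables. Each bad contribution is then compared with the good one by a separate calculation.

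\paragraph{A single good sample.}
We first condition on the tail event, as in~\cite{GLSS15}. This gives each output a deterministic weight, and any one good list of outputs bounds the tail in terms of its total weight. A bad sample can therefore be repaired by deleting entries, and the cost is linear in the number of deletions. We need only the expectation of that number.

We then replace the uniform sample by a stratified one. If the outputs are sorted by degree and one is drawn from each of $k$ equal strata, a single deletion always brings the total degree down to at most its mean. The same telescoping of sorted sizes appears in the rounding of Shmoys and Tardos~\cite{ST93}, and deletion is the standard alteration method~\cite{AS16}. Together these two changes remove the martingale, Janson's inequality, negative association, and both comparisons of exponential moments. They give a bound that needs neither of the two conditions (Theorem~\ref{thm:sample}), and the theorem of~\cite{SSV26} follows from it by substitution.

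\subsection{Linear hashing}
Theorem~4.2 of~\cite{SSV26} bounds the load of a bin under a random linear map when the keys are semi-random; the closest worst-case argument is Bshouty's~\cite{Bsh26}. The proof in~\cite{SSV26} averages over the hash function and then estimates an exponential moment of the rank defect. We reveal keys and hash values together, so the chain rule suffices.

\subsection{Markov chains}
Theorem~5.3 of~\cite{SSV26} refines the mixing-time bound of Chung et al.~\cite{CLLM12}. Its proof uses negative association of the gaps in a random set of times. Product moments over random times were also used for expander walks by H\k{a}z{\l}a and Holenstein~\cite{HH15}. We replace negative association by a direct count, and obtain the required operator bound from the decomposition of Rozenman and Vadhan~\cite{RV05}.

\section{Preliminaries}
We record two known lemmas, with their proofs. The first is used in Section~\ref{sec:read} and the second in Sections~\ref{sec:hash} and~\ref{sec:walk}.

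\subsection{A H\"older inequality}\label{sec:holder}
\begin{lemma}[\cite{Fin92}]\label{lem:finner}
Let $F_1,\ldots,F_s$ be bounded nonnegative functions of finitely many independent variables, each variable being read by at most $d$ of the functions. Then $\E\prod_tF_t^{1/d}\le\prod_t(\E F_t)^{1/d}$.
\end{lemma}
\begin{proof}
Let $\E_1$ denote the average over the first variable. At most $d$ factors involve this variable, so H\"older's inequality gives $\E_1\prod_tF_t^{1/d}\le\prod_t(\E_1F_t)^{1/d}$. The functions $\E_1F_t$ satisfy the hypothesis with one variable fewer, and we finish by induction.
\end{proof}

\subsection{Products over a random subset}
The next lemma is the reduction of~\cite{SSS95}, in the grouped form used in~\cite{SSV26}.

\begin{lemma}\label{lem:product}
Split random variables $Z_1,\ldots,Z_{sT}\in[0,1]$ into $T$ groups of size $s$. Independently of their values, choose a uniform group and a uniform $k$-subset $I$ of it. For integers $1\le k\le a\le s$,
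\[
\Pr\Big[\sum_iZ_i\ge aT\Big]\le\frac{\binom sk}{\binom ak}\,\E\prod_{i\in I}Z_i .
\]
\end{lemma}
\begin{proof}
Fix values with $\sum_iZ_i\ge aT$, and round them to independent bits with means $Z_i$. The number $W$ of ones in the chosen group has mean at least $a$. By convexity, $\binom Wk\ge\binom ak+(W-a)\binom a{k-1}$. Hence $\E_I\prod_{i\in I}Z_i=\E\binom Wk/\binom sk\ge\binom ak/\binom sk$. Now apply Markov's inequality.
\end{proof}

\section{Read-$\Delta$ Families}\label{sec:read}
Lemma~\ref{lem:list} shows that one good list of outputs bounds the tail, and Theorem~\ref{thm:sample} constructs such a list. Theorem~\ref{thm:main} is the result of~\cite{SSV26}, and Corollary~\ref{cor:linear} gives a further choice of parameters.

The setting is that of~\cite[Theorem 3.4]{SSV26}. The inputs $X_1,\ldots,X_m\in\{0,1\}$ are $r$-wise independent. The output $Y_i\in[0,1]$ has mean $p$ and is a function of the inputs indexed by $P_i\subseteq[m]$; its \emph{degree} is $|P_i|$. Every input is read by at least one and at most $\Dl$ outputs, every degree is at most $\Dr$, and $\Dr\le r\le m$. The average degrees $d_L,d_R$ are defined by $d_Lm=d_Rn=\sum_i|P_i|$, and $\dr:=\max_i|P_i|\le\Dr$. Fix $0<p<\alpha<1$ and put
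\[
A:=\Big\{\sum_{i=1}^nY_i\ge\alpha n\Big\},\qquad D:=D(\alpha\|p),\qquad c:=\ln\frac\alpha p .
\]
We may assume $\Pr[A]>0$.

\subsection{From one list to the upper tail}
Call a list of outputs \emph{$d$-good} if its degrees sum to at most $r$ and no input is read by more than $d$ of its entries. Repeated entries are allowed and are counted with multiplicity.

\begin{lemma}\label{lem:list}
There are weights $w_1,\ldots,w_n\le c$, with average at least $D$, such that every $d$-good list $(i_1,\ldots,i_s)$ satisfies
\[
\Pr[A]\le\exp\Big(-\frac{w_{i_1}+\cdots+w_{i_s}}d\Big).
\]
\end{lemma}
\begin{proof}
Define
\[
\psi(y):=y\ln\frac\alpha p+(1-y)\ln\frac{1-\alpha}{1-p},\qquad w_i:=\E[\psi(Y_i)\mid A].
\]
Since $\psi$ is affine and increasing, each $w_i$ is at most $\psi(1)=c$, and their average is at least $\psi(\alpha)=D$. Convexity of the exponential gives $\E e^{\psi(Y_i)}\le p\frac\alpha p+(1-p)\frac{1-\alpha}{1-p}=1$.

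A $d$-good list reads at most $r$ inputs, so these inputs are independent. By Jensen's inequality conditional on $A$, followed by Lemma~\ref{lem:finner},
\[
\Pr[A]\exp\Big(\frac1d\sum_tw_{i_t}\Big)\le\E\prod_t\big(e^{\psi(Y_{i_t})}\big)^{1/d}\le1.\qedhere
\]
\end{proof}

\subsection{The general bound}
\begin{theorem}\label{thm:sample}
Let $d\le\Dl$ and $k$ be positive integers with $d_Rk\le r$. Set
\[
\veps_1:=\begin{cases}0&\text{if }d\ge\min\{k,\Dl\},\\[2pt]
\dfrac{d_Rk}{(d+1)!}\Big(\dfrac{k\Dl}n\Big)^d&\text{otherwise,}\end{cases}
\qquad
\veps_2:=\begin{cases}0&\text{if }k\dr\le r,\\[2pt]
\min\Big\{1,\dfrac{\dr^2}{4(r-d_Rk)^2}\Big\}&\text{otherwise,}\end{cases}
\]
where the last minimum is $1$ if $r=d_Rk$. Then
\[
\Pr[A]\le\exp\Big(-\frac{kD-(\veps_1+\veps_2)c}d\Big).
\]
\end{theorem}

\begin{proof}
Note that $k\le n$, because $d_Rk\le r\le m\le d_Rn$. Number the outputs so that $|P_1|\ge\cdots\ge|P_n|$. For $t\in[k]$, let $U_t$ be uniform on $\big((t-1)n/k,\,tn/k\big]$, and put $i_t:=\lceil U_t\rceil$. If $d<\Dl$, take the $U_t$ independent. If $d=\Dl$, take $U_t=U_1+(t-1)n/k$, which makes the $i_t$ distinct. In both cases each output occurs $k/n$ times in expectation. So the list $(i_1,\ldots,i_k)$ has expected weight at least $kD$, and its total degree $Z$ has mean $d_Rk$. We make the list $d$-good by deleting entries.

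\medskip\noindent\emph{Inputs read too often.}
Let $N_j$ be the number of entries that read input $j$. For each $j$, mark $\max\{N_j-d,0\}\le\binom{N_j}{d+1}$ of these entries for deletion. Nothing is marked if $d\ge k$ or $d=\Dl$. Otherwise $N_j$ is a sum of independent indicators, so $\E\binom{N_j}{d+1}\le(\E N_j)^{d+1}/(d+1)!$. Since $\E N_j\le k\Dl/n$ and $\sum_j\E N_j=d_Rk$, the expected number of marks is at most $\veps_1$.

\medskip\noindent\emph{Total degree.}
Put $a_0:=\dr$ and $a_t:=|P_{\lceil tn/k\rceil}|$ for $t\in[k]$. The ordering gives $a_t\le|P_{i_t}|\le a_{t-1}$. Summing over $t$, with $B:=a_1+\cdots+a_k$, we find that always
\[
B\le Z\le B+\dr\qquad\text{and}\qquad Z-|P_{i_1}|\le B\le\E Z\le r.
\]
Mark the first entry if $Z>r$. By the second chain, the unmarked entries have total degree at most $r$. By the first, $Z$ lies in an interval of length $\dr$, so its variance is at most $\dr^2/4$. Chebyshev's inequality and the trivial bound $Z\le k\dr$ now give $\Pr[Z>r]\le\veps_2$.

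\medskip
Deleting the marked entries leaves a $d$-good list. Each deletion costs at most $c$, so this list has expected weight at least $kD-(\veps_1+\veps_2)c$. Some outcome has at least this weight, and we apply Lemma~\ref{lem:list} to it.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.5]{SSV26}}]\label{thm:main}
Join two inputs when some output reads both, and let $\chi$ be the fractional chromatic number of the resulting graph. Let $d_0\le\Dl$ and $k\le n$ be positive integers with $d_Rk<r$. Assume that either $d_0=\Dl$ or
\begin{equation}\label{eq:one}
(d_0+1)\ln\frac n{k\Dl}+\ln((d_0+1)!)-\ln\frac{d_Lm}{\Dl}\ge k\Big(\frac1{d_0}-\frac1{\Dl}\Big)\ln\frac\alpha p,
\end{equation}
and assume that
\begin{equation}\label{eq:two}
(r-d_Rk)^2\max\Big\{\frac1{2k\Dr^2},\frac2{m\chi}\Big\}\ge\Big(\frac k{d_0}-\frac{\lfloor r/\Dr\rfloor}{\Dl}\Big)\ln\frac\alpha p.
\end{equation}
Then
\[
\Pr\Big[\sum_{i=1}^nY_i\ge\alpha n\Big]\le3\exp\Big(-\frac k{d_0}D(\alpha\|p)\Big).
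\]
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:sample} with $d=d_0$, and write $\gamma:=c/d_0$. It suffices to show that $e^{\gamma\veps_1+\gamma\veps_2}\le3$.

If $\veps_1\ne0$, then $k$ and $\Dl$ are both at least $d_0+1$, so the right side of~\eqref{eq:one} is at least $\gamma$. Its left side equals $\ln(1/\veps_1)$, since $d_Lm=d_Rn$. Hence $\gamma\veps_1\le\gamma e^{-\gamma}\le1/e$.

If $\veps_2\ne0$, then $k\ge\lfloor r/\Dr\rfloor+1$, so the right side of~\eqref{eq:two} is at least $\gamma$. The inputs of an output of largest degree form a clique, so $m,\chi\ge\dr$, and the maximum in~\eqref{eq:two} is at most $2/\dr^2$. Hence $\gamma\le2(r-d_Rk)^2/\dr^2$, which gives $\gamma\veps_2\le1/2$.

Finally, $e^{1/e+1/2}<2.4$.
\end{proof}

\begin{remark}
Taking $d=\Dl$ and $k=\lfloor r/\Dr\rfloor$ in Theorem~\ref{thm:sample} gives $\veps_1=\veps_2=0$, which is the baseline~\cite[Theorem 3.4]{SSV26}. In the biregular case, $k=\lfloor r/d_R\rfloor$ gives $\veps_2=0$, and the hypothesis of~\cite[Theorem 3.2]{SSV26} implies~\eqref{eq:one}. That theorem therefore holds with $e^{1/e}<1.45$ in place of its factor $2$.
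\end{remark}

Theorem~\ref{thm:sample} remains useful when $\veps_1$ is a small multiple of $k$, which is far outside the range allowed by~\eqref{eq:one}.

\begin{corollary}\label{cor:linear}
With $k:=\big\lfloor\frac1{d_R}\min\{r,\frac{nD}{c\Dl}\}\big\rfloor$, we have $\Pr[A]\le\frac\alpha p\,e^{-kD/2}$.
\end{corollary}
\begin{proof}
We may assume $k\ge1$. Take $d=1$ in Theorem~\ref{thm:sample}. Then $\veps_1\le d_Rk^2\Dl/(2n)\le kD/(2c)$ and $\veps_2\le1$.
\end{proof}

For example, fix $p$ and $\alpha$, and suppose that $d_R=O(1)$ and $r\Dl\le m$. Since $n\ge m/d_R$, the tail is at most $\exp(-\Omega(r))$ as $r\to\infty$. The bound in~\cite[Corollary 3.9]{SSV26} is $3\exp(-\Omega(r^{1/3}))$, under the further assumption $\Dr\le\sqrt r$.

\section{Linear Hashing}\label{sec:hash}
This section proves the fixed-bin bound of~\cite{SSV26}. Let $q$ be a prime power and $n=q^\ell$. Let $R_1,\ldots,R_m$ be random nonzero keys in $\F_q^u$, and let $h:\F_q^u\to\F_q^\ell$ be an independent, uniformly random linear map. The load of a bin $y$ is $L_y:=|\{i:h(R_i)=y\}|$.

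\begin{theorem}[{\cite[Theorem 4.2]{SSV26}}]
Let $1\le k\le a\le m$ be integers. Let $i_1,\ldots,i_k$ list a uniform $k$-subset of $[m]$, in increasing or in uniformly random order, independently of the keys and of $h$. Put $V_j:=\operatorname{span}(R_{i_1},\ldots,R_{i_j})$, and assume that for $1\le j<k$,
\[
\Pr\big[R_{i_{j+1}}\in V_j\mid i_1,\ldots,i_k,\,R_{i_1},\ldots,R_{i_j}\big]\le q^j\rho_j .
\]
Then every bin $y$ satisfies
\[
\Pr[L_y\ge a]\le\frac{\binom mk}{\binom ak}\,\frac1{n^k}\prod_{j=1}^{k-1}\big(1+(n-1)q^j\rho_j\big),
\]
and $\Pr[\max_yL_y\ge a]$ is at most $n$ times this quantity.
\end{theorem}
\begin{proof}
The first sampled key lands in $y$ with probability $1/n$. Condition on the indices, the first $j$ sampled keys, and their hash values. As $h$ is independent of the keys, the next key still lies in $V_j$ with some probability $\theta\le q^j\rho_j$. If it lies outside $V_j$, its hash value is uniform. So it lands in $y$ with probability at most $\theta+(1-\theta)/n\le(1+(n-1)q^j\rho_j)/n$. Multiply these bounds and apply Lemma~\ref{lem:product} with $T=1$. The last claim is a union bound.
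\end{proof}

\section{Random Walks}\label{sec:walk}
This section proves the mixing-time bound of~\cite{SSV26}. Let $M$ be an ergodic finite Markov chain with stationary distribution $\pi$, and let $T\ge1$ be its total-variation mixing time for some $\veps\le1/8$. Norms are taken in $L_2(\pi)$. As in~\cite{SSV26}, we use the following fact from~\cite[Claim 3.1]{CLLM12}: the operator $N:=M^T$ has norm at most $\sqrt{2\veps}\le1/2$ on mean-zero functions.

Let $v_1,\ldots,v_t$ be a walk with $v_1\sim\varphi$ and $t=t_0T$ for an integer $t_0$. Let $X:=\sum_if_i(v_i)$, where each $f_i$ has values in $[0,1]$ and stationary mean $\mu$. Put $c(\pi):=\mu$, and $c(\varphi):=\sqrt\mu\,\|\varphi/\pi\|$ for $\varphi\ne\pi$.

\begin{theorem}[{\cite[Theorem 5.3]{SSV26}}]\label{thm:walk}
For $0<\mu<\alpha<1$ and every integer $1\le k\le\alpha t_0$,
\[
\Pr[X\ge\alpha t]\le c(\varphi)\frac{\binom{t_0}k}{\binom{\lfloor\alpha t_0\rfloor}k}\,p_k^{k-1},\qquad p_k:=\mu+(1-\mu)\frac k{t_0}.
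\]
\end{theorem}
\begin{proof}
Choose a uniform $b\in[T]$ and a uniform subset $j_1<\cdots<j_k$ of $[t_0]$. Put $\tau_s:=b+(j_s-1)T$ and $g_s:=j_{s+1}-j_s$. By Lemma~\ref{lem:product}, it suffices to show that $\E\prod_sf_{\tau_s}(v_{\tau_s})\le c(\varphi)p_k^{k-1}$.

First fix the times. Let $H_s$ be multiplication by $\sqrt{f_{\tau_s}}$, and let $\Pi$ be the orthogonal projection onto the constants. Then $N^g=(1-2^{-g})\Pi+2^{-g}C_g$, where $C_g:=\Pi+2^g(N^g-\Pi)$ has norm at most $1$. Since $\|H_s\|\le1$ and $\|H_s\Pi H_{s+1}\|=\mu$, we get $\|H_sN^gH_{s+1}\|\le\mu+(1-\mu)2^{-g}$. If $\nu$ is the density of $v_{\tau_1}$ with respect to $\pi$, the Markov property gives
\begin{align*}
\E\prod_{s=1}^kf_{\tau_s}(v_{\tau_s})
&=\big\langle H_1\nu,\;(H_1N^{g_1}H_2)\cdots(H_{k-1}N^{g_{k-1}}H_k)\,H_k\one\big\rangle_\pi\\
&\le c(\varphi)\prod_{s=1}^{k-1}\big(\mu+(1-\mu)2^{-g_s}\big).
\end{align*}
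Here we used $\|H_k\one\|=\sqrt\mu$ and $\|H_1\nu\|\le\|\nu\|\le\|\varphi/\pi\|$, with $\|H_1\nu\|=\sqrt\mu$ when $\varphi=\pi$.

Now average over the times. Fix $J\subseteq[k-1]$ and prescribe the gaps $g_s$ for $s\in J$. Removing the intervals $(j_s,j_{s+1}]$, $s\in J$, and closing up maps the subsets with these gaps injectively to $(k-|J|)$-subsets of $[t_0-|J|]$. The prescription thus has probability at most $\binom{t_0-|J|}{k-|J|}/\binom{t_0}k\le(k/t_0)^{|J|}$. Since $\sum_{g\ge1}2^{-g}=1$, it follows that $\E\prod_{s\in J}2^{-g_s}\le(k/t_0)^{|J|}$. Expanding the last product in the display shows that its mean is at most $p_k^{k-1}$.
\end{proof}

\begin{corollary}\label{cor:walk}
Suppose that $\delta>0$, $\delta=o(1)$, $\mu\delta/(1-\mu)=o(1)$, and $Q:=\mu\delta^2t_0/(1-\mu)\to\infty$. Then
\[
\Pr[X\ge(1+\delta)\mu t]\le\frac{c(\varphi)}\mu\exp\Big(-(1-o(1))\frac Q6\Big).
\]
\end{corollary}

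The calculation is in Appendix~\ref{app:walk}. When $\mu$ is fixed, or more generally when $\ln(1/\mu)=o(Q)$, the factor $1/\mu$ is absorbed in the error term, and we obtain the asymptotic form stated in~\cite[Theorem 5.3]{SSV26}. That form does need a restriction on $\mu$. For independent indicators with $\delta$ and $\mu t$ held fixed, the tail has a positive limit as $\mu\to0$, whereas $c(\pi)=\mu\to0$. Letting $\delta\to0$ and $Q\to\infty$ slowly enough then violates the bound without the factor $1/\mu$.

\section*{AI methodology}
The proofs and the text of this paper were produced by an AI model.

\appendix
\section{Deferred Proof of Corollary~\ref{cor:walk}}\label{app:walk}
Put $\alpha:=(1+\delta)\mu$, $a:=\lfloor\alpha t_0\rfloor$, and $k:=\lfloor\mu\delta t_0/(3(1-\mu))\rfloor$. The hypotheses give $\delta/(1-\mu)=o(1)$. Hence $k\to\infty$, $\mu\delta t_0\to\infty$, and eventually $\alpha<1$ and $k\le a$. Since $p_k\ge\mu$, Theorem~\ref{thm:walk} gives
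\[
\Pr[X\ge\alpha t]\le\frac{c(\varphi)}\mu\prod_{j=0}^{k-1}\frac{(t_0-j)p_k}{a-j}.
\]
In the $j$-th factor, the denominator is at most $\alpha t_0$ and exceeds the numerator by at least
\[
\eta_j:=\mu\delta t_0-1-(1-\mu)(k+j)\ge\frac{\mu\delta t_0}3-1,
\]
which is eventually positive. The factor is therefore at most $\exp(-\eta_j/(\alpha t_0))$. Finally,
\[
\frac1{\alpha t_0}\sum_{j=0}^{k-1}\eta_j\ge\frac k{\alpha t_0}\Big(\frac{\mu\delta t_0}2-1\Big)=(1-o(1))\frac{k\delta}2=(1-o(1))\frac Q6.\tag*{$\square$}
\]

\end{document}
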